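# Substitution invariant codings of exchanges of any number of intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yasutomi characterized the Sturmian words that are fixed by a substitution. Baláži, Masáková and Pelantová did the same for non-degenerate exchanges of three intervals with permutation (321). We give a criterion for all non-degenerate interval exchanges, with any number of intervals and any permutation. For quadratic parameters it is an explicit list of inequalities between Galois conjugates. In higher degree it determines which morphic codings are fixed points. We also classify the monoids of morphisms that fix a coding. Unlike in the Sturmian case, they need not be cyclic.

## 1. Introduction

Let $A=\{1,\dots,k\}$ with $k\ge2$, let $\pi$ be a permutation of $A$, and let $\alpha_1,\dots,\alpha_k>0$ have sum $1$. Put
$$\beta_i=\sum_{a\le i}\alpha_a,\qquad \gamma_j=\sum_{\pi(a)\le j}\alpha_a,\qquad t_a=\gamma_{\pi(a)}-\beta_a .$$
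The interval exchange $T$ of $[0,1)$ is given by $Ty=y+t_a$ on $I_a=[\beta_{a-1},\beta_a)$. The indices in $\beta_i,\gamma_j$ range over $1,\dots,k-1$ from now on.

We always assume that $T$ is *regular*, or non-degenerate: the orbits of the $\beta_i$ are infinite and pairwise disjoint. Exchanges of other intervals are reduced to $[0,1)$ by an affine change of coordinate.

The *coding* of $x\in[0,1)$ is the word $u=u_0u_1\cdots$ with $T^nx\in I_{u_n}$. Let $\operatorname{Stab}(u)$ be the monoid of all morphisms $\varphi:A^*\to A^*$, erasing or not, with $\varphi(u)=u$. We call $u$ *invariant* if $\operatorname{Stab}(u)\ne\{\mathrm{id}\}$. A word is *morphic* if it is a morphic image of a word generated by iterating a morphism.

### Previous results

Invariance was characterized for $k=2$ by Yasutomi [Y], and for $k=3$, $\pi=(321)$ and primitive morphisms in [BMP], which builds on [ABMP]. I know of no such characterization for $k\ge4$.

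More is known about weaker properties. Exchanges with quadratic lengths are eventually self-induced [BC] and have primitive morphic languages [DP]. Cut-and-project sets with local substitution rules, which need not be morphisms of the given alphabet, are characterized in [HKW]. In the opposite direction, Jullian [J] gives an algorithm recognizing free group automorphisms that come from self-induced exchanges.

The monoid $\operatorname{Stab}(u)$ is cyclic for Sturmian words [RS] and for Arnoux–Rauzy words [BP]. These words and all regular codings belong to the class of dendric words. Two primitive morphisms fixing a recurrent dendric word have a common power [BDDLP].

### New results

Write $y'$ for the conjugate of $y$ in a quadratic field.

**Theorem 1.** *Suppose that $t_1,\dots,t_k$ span a $\mathbb Q$-vector space of dimension at most $2$. The coding of $x$ is invariant if and only if $\mathbb Q(\alpha_1,\dots,\alpha_k,x)$ is a quadratic field and, for some sign $s=\pm1$,*
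$$s\,t_a'>0\quad\text{and}\quad s\beta_i'\le sx'\le s\gamma_j'\qquad\text{for all }a,i,j.$$

The hypothesis holds for every $k$ and $\pi$ when the lengths lie in a quadratic field. Moreover $t=\Omega_\pi\alpha$ for an antisymmetric integer matrix $\Omega_\pi$, so it holds for all lengths when $\Omega_\pi$ has rank $2$. This includes all exchanges with $k\le3$.

For example, for $\pi=(k\,\cdots\,2\,1)$ we have $\gamma_j=1-\beta_{k-j}$, and the inequalities reduce to
$$\Big(\beta_{k-1}'<0\ \text{ and }\ \max_i\beta_i'\le\min(x',1-x')\Big)\quad\text{or}\quad\Big(\beta_1'>1\ \text{ and }\ \min_i\beta_i'\ge\max(x',1-x')\Big).$$
For $k=2$ this is Yasutomi's theorem.

For $k=3$, note that the criterion is unaffected by affine changes of coordinate over the field. The coordinates of [BMP] are $x=0$ and
$$t=(1-\varepsilon,\,1-2\varepsilon,\,-\varepsilon),\quad \beta=(c+l-1+\varepsilon,\;c+\varepsilon),\quad\gamma=(c+l-\varepsilon,\;c+1-\varepsilon).$$
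The inequalities say that $\varepsilon'\notin(0,1)$ and that $-c'$ and $c'+l'$ lie between $\varepsilon'$ and $1-\varepsilon'$. This is the main theorem of [BMP]. (Its arXiv statement prints $c'$ where its proof has $-c'$.)

For $k\ge4$ there are also invariant codings with parameters of higher degree. In Section 4 we attach to any morphic coding real *heights* $\tau_a,\beta_i^*,\gamma_j^*$. They are computed by linear algebra from a morphism that fixes a derived word. Recall the Sah–Arnoux–Fathi invariant $\operatorname{SAF}(T)=\sum_a\alpha_a\otimes t_a\in\mathbb R\otimes_{\mathbb Q}\mathbb R$.

**Theorem 2.** *Let $T$ be any regular interval exchange and $u$ the coding of $x$. If $u$ is invariant, it is morphic. Suppose that $u$ is morphic. Then $K=\mathbb Q(\alpha_1,\dots,\alpha_k)$ is a number field containing $x$, and the following hold.*

*(a) The word $u$ is invariant if and only if*
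$$\tau_a>0\quad\text{and}\quad\beta_i^*\le0\le\gamma_j^*\qquad\text{for all }a,i,j.\tag{H}$$

*(b) Suppose that $\operatorname{SAF}(T)\neq0$, which is automatic if $k\le5$. Then $u$ is invariant if and only if there are an embedding $\sigma:K\to\mathbb R$ and a sign $s$ with*
$$s\,\sigma(t_a)>0\quad\text{and}\quad s\,\sigma(\beta_i)\le s\,\sigma(x)\le s\,\sigma(\gamma_j)\qquad\text{for all }a,i,j.\tag{G}$$

In degree four, "morphic" cannot be replaced by "$x\in K$", even if $T$ is self-induced (Proposition 9).

**Theorem 3.** *Let $u$ be an invariant coding of a regular interval exchange. Every $\varphi\neq\mathrm{id}$ in $\operatorname{Stab}(u)$ is primitive, and $\varphi^2$ fixes the two-sided coding. The monoid $\operatorname{Stab}(u)$ is isomorphic to the additive monoid $\langle2,2m+1\rangle\subseteq\mathbb N$ for some $m\ge0$. Every $m\ge 0$ occurs.*

So the primitivity assumption of [BMP] is unnecessary, and one-sided and two-sided invariance coincide. Also, cyclicity of the stabilizer does not extend to dendric words. Example 8 shows that it already fails for the three-interval words of [BMP].

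## 2. Standard facts

We extend a vector $\xi\in\mathbb C^A$ additively to words. For a morphism $\varphi$, the entry $(M_\varphi)_{ba}$ counts the letters $b$ in $\varphi(a)$, so $\xi M_\varphi=\xi\circ\varphi$.

For a factor $w$ of $u$, the points whose coding begins with $w$ form a half-open interval $I_w$. Its endpoints are among $0$, $1$ and the $T^{-m}\beta_i$ with $0\le m<|w|$.

**Keane's model** [K]. The map $T$ is minimal, $u$ is uniformly recurrent and aperiodic, and $|I_w|\to0$ as $|w|\to\infty$. By regularity, the sets
$$\mathcal B=\{T^{-m}\beta_i: m\ge0,\ 1\le i<k\},\qquad \mathcal C=\{T^m\gamma_j:m\ge0,\ 1\le j<k\}$$
are disjoint subsets of $(0,1)$. The orbit of $\beta_i$ meets $\mathcal B$ only in the points $T^{-m}\beta_i$, $m\ge0$. The orbit of $\gamma_j$ meets $\mathcal C$ only in the points $T^m\gamma_j$, $m\ge0$.

The two-sided subshift $X$ generated by $u$ is obtained from $[0,1]$ by doubling each $y\in\mathcal B\cup\mathcal C$ into two points $y^-<y^+$. For other $y$, both symbols denote the single point over $y$. The two-sided coding of $y<1$ is $y^+$. We write $T$ also for the shift, and $p:X\to[0,1]$ for the projection. Thus $p(Tz)=p(z)+t_{z_0}$.

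For $y\in\mathcal B$ the sequences $y^\pm$ have the same *left half* $(z_n)_{n<0}$. For $y\in\mathcal C$ they have the same *right half* $(z_n)_{n\ge0}$. Since $|I_w|\to0$,
$$p(z)=p(\tilde z)\iff z\text{ and }\tilde z\text{ have the same left half or the same right half.}\tag{1}$$
The *singular set* $\Sigma=p^{-1}(\mathcal B\cup\mathcal C\cup\{0,1\})$ is the union of the finitely many orbits of the $\beta_i^\pm$.

**Return words.** A return word to $w$ is the itinerary of a point of $I_w$ until its first return to $I_w$. There are exactly $k$ return words $r$, and they form a basis of the free group $F_A$ [B+1]. The first return map $S$ to $I_w$ is a regular exchange of the $k$ intervals $I_{rw}$ [R, DP].

Let $w$ be a prefix of $u$, possibly empty, and let the morphism $\rho$ list its return words. Then $u=\rho(v)$, where the *derived word* $v$ is the $S$-coding of $x$. The map $\rho$ identifies the subshift of $S$ with the cylinder $[w]\subseteq X$. It commutes with the projections, so it identifies the singular set of $S$ with $\Sigma\cap[w]$.

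If $\alpha^S$ is the length vector of $S$, the decomposition of $[0,1)$ into return towers gives $\alpha=M_\rho\alpha^S$.

**Durand's theorem** [D1, D2]. A uniformly recurrent word is morphic if and only if it has finitely many derived words, up to renaming letters.

We also use Stallings graphs [S], unique ergodicity of primitive substitutions [Q], and two classical facts about $F_A$. A surjective endomorphism of $F_A$ is an automorphism. An automorphism extends to a homeomorphism of the space of ends of the Cayley tree.

## 3. Morphisms that fix a coding

**Proposition 4.** *Let $u$ be the coding of $x$, and let $\mathrm{id}\ne\varphi\in\operatorname{Stab}(u)$. Then $\varphi$ is primitive and is an automorphism of $F_A$. Let $\lambda$ be the Perron eigenvalue of $M_\varphi$. There is $\kappa=\pm1/\lambda$ such that the map $h(y)=x+\kappa(y-x)$ has the following properties.*

1. *$p\circ\varphi=h\circ p$ on $X$, and $t\circ\varphi=\kappa t$.*
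2. *For all but countably many $y\in I_a$, the word $\varphi(a)$ is the itinerary of $h(y)$ until its first return to $h([0,1])$. Moreover $M_\varphi\alpha=\lambda\alpha$.*
3. *$h(\mathcal B)\subseteq\mathcal B$ and $h(\mathcal C)\subseteq\mathcal C$, and $\varphi$ induces a permutation of the singular orbits. If $\kappa>0$, then $\varphi(y^\pm)=h(y)^\pm$ for $y\in\mathcal B\cup\mathcal C$, and $\varphi(x^+)=x^+$.*

*Proof.* **Step 1: $\varphi$ is an automorphism.** We use a minimal rank argument in the style of [B+2]. Let $\Gamma$ be the Stallings graph of $G=\varphi(F_A)$. It is finite, and each letter acts on its vertices as a partial injection. Arbitrarily long prefixes of $u$ lie in $G$. So for each factor $w$, the set $D(w)$ of vertices from which $w$ can be read is nonempty.

Choose $w$ with $|D(w)|$ minimal. For a return word $r$, the factor $rw$ begins with $w$. Hence $D(rw)\subseteq D(w)$, with equality by minimality. Thus $r$ permutes $D(w)$.

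The return words generate $F_A$, so every reduced word can be read from every vertex of $D(w)$. Therefore $\Gamma$ is a finite covering of the rose, and $G$ has finite index $d$. Its rank $1+d(k-1)$ is at most $k$, so $d=1$.

**Step 2: unique decoding.** By the action on ends, $\varphi$ is injective on right-infinite words and on left-infinite words. It maps $X$ continuously into $X$. We claim that
$$T^j\varphi(z)\notin\varphi(X)\qquad\text{for }z\in X,\ 0<j<|\varphi(z_0)|.\tag{2}$$

Let $\ell(z)$ be the line in the Cayley tree with vertices $z_0\cdots z_{m-1}$ and $(z_{-m}\cdots z_{-1})^{-1}$, $m\geq 0$. Suppose that $T^j\varphi(z)=\varphi(\tilde z)$, and let $q$ be the prefix of $\varphi(z_0)$ of length $j$. Then $\ell(\varphi z)=q\,\ell(\varphi\tilde z)$. Applying $\varphi^{-1}$ to the ends gives $\ell(z)=\varphi^{-1}(q)\,\ell(\tilde z)$. So $q$ is the image of a vertex of $\ell(z)$. This is impossible for a nonempty proper prefix of $\varphi(z_0)$.

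**Step 3: the map $h$.** By (1) and injectivity on halves, the equation $h\circ p=p\circ\varphi$ defines a continuous injection $h:[0,1]\to[0,1]$. It is therefore monotone. It fixes $x$, because $\varphi(x^+)$ and $x^+$ have the same right half. For $y\in I_a$ we have
$$h^n(y+t_a)=h^n(y)+t(\varphi^n(a)).\tag{3}$$
Hence $\nu_n(E)=|h^n(E)|$ is a finite $T$-invariant measure.

**Step 4: primitivity.** The lengths $|\varphi^n(a)|$ are nondecreasing in $n$. If all of them were bounded, the automorphism $\varphi$ would have finite order. It would then map letters to letters, and $\varphi(u)=u$ would force $\varphi=\mathrm{id}$.

So $|\varphi^n(a)|\to\infty$ for some $a$, and $\nu_n(I_a)\le|I_{\varphi^n(a)}|\to0$. Finitely many $T$-preimages of $I_a$ cover $[0,1)$, so $|h^n([0,1])|\to0$.

By (3), for every letter $b$ the numbers $t(\varphi^n(b))$ are nonzero and tend to $0$. Thus $|\varphi^n(b)|\to\infty$ for every $b$. Uniform recurrence now shows that $\varphi$ is primitive.

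**Step 5: the three properties.** Since $u$ is fixed by a primitive morphism, $T$ is uniquely ergodic. So $\nu_1$ is a multiple of Lebesgue measure, and $h$ is affine, with some slope $\kappa$. With (3), this gives property 1.

Every non-doubled point over $h([0,1])$ lies in $\varphi(X)$. So (2) gives the description of $\varphi(a)$ in property 2. The return towers over $h([0,1])$ then give $\alpha=|\kappa|M_\varphi\alpha$, whence $|\kappa|=1/\lambda$.

For $y\in\mathcal B$, the points $\varphi(y^\pm)$ are distinct and have the same left half. So $h(y)\in\mathcal B$. The same argument with right halves applies to $\mathcal C$. By (2) and injectivity, $\varphi$ maps distinct orbits into distinct orbits, so it permutes the singular ones. If $h$ is increasing, continuity of $\varphi$ gives $\varphi(y^\pm)=h(y)^\pm$ and $\varphi(x^+)=x^+$. ∎

Call $\varphi\neq\mathrm{id}$ *normalized* if $\kappa>0$ and $\varphi$ maps each singular orbit into itself. Every $\varphi\ne\mathrm{id}$ in $\operatorname{Stab}(u)$ has a normalized power.

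*Proof of Theorem 3, except that every $m$ occurs.* Only the structure of the monoid remains to be proved. Put $\kappa(\mathrm{id})=1$. The map $\varphi\mapsto\kappa(\varphi)$ is multiplicative, and it is injective by property 2. So $\operatorname{Stab}(u)$ is commutative. We make three observations.

(i) *The value $|\kappa(\varphi)|$ determines $\varphi$.* Commuting primitive matrices $M_\varphi,M_\chi$ have a common positive left eigenvector $\xi$. If their Perron eigenvalues agree, then $\varphi(u_0\cdots u_n)$ and $\chi(u_0\cdots u_n)$ are prefixes of $u$ with the same $\xi$-value. They are therefore equal for all $n$, and $\varphi=\chi$.

(ii) *For each $\delta>0$, only finitely many $\varphi$ have $|\kappa(\varphi)|\ge\delta$.* Indeed, $\sum_a\alpha_a|\varphi(a)|=1/|\kappa(\varphi)|$.

(iii) *If $0<\kappa(\chi)/\kappa(\varphi)\le1$, then $\chi\in\varphi\operatorname{Stab}(u)$.* In this case $h_\chi([0,1])\subseteq h_\varphi([0,1])$. By property 2, each $\chi(a)$ is a product of words $\varphi(b)$. So $\chi=\varphi\chi_1$ for a morphism $\chi_1$, and $\chi_1(u)=u$ by injectivity of $\varphi$.

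Let $\varphi_+$ have the largest ratio $\kappa$ in $(0,1)$. By (iii), the elements with positive ratio are the powers of $\varphi_+$. If there are no others, then $\operatorname{Stab}(u)\cong\mathbb N=\langle2,1\rangle$.

Otherwise, let $\varphi_-$ have the negative ratio of largest modulus. By (iii), the elements with negative ratio are the $\varphi_-\varphi_+^n$ with $n\ge0$. We have $\varphi_-^2=\varphi_+^e$ for some $e\ge1$, and $e$ is odd by (i). Sending $\varphi_+\mapsto2$ and $\varphi_-\mapsto e$ gives an isomorphism onto $\langle 2,e\rangle$. ∎

In particular, any two non-identity elements of $\operatorname{Stab}(u)$ have a common power. Section 6 shows that every $m$ occurs.

## 4. Heights and the general criterion

By Proposition 4, an invariant coding is morphic. From now on in this section, let $u$ be any morphic coding.

By Durand's theorem there are prefixes $w,\tilde w$ with the same derived word $v$, where $\tilde w$ is arbitrarily long. Return words to $\tilde w$ are products of return words to $w$. So $\tilde\rho=\rho\psi$ for a morphism $\psi$ fixing $v$. Since $u$ is aperiodic, $\psi\ne\mathrm{id}$ when $\tilde w$ is long enough.

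Fix **any** prefix $w$ and **any** normalized $\psi$ fixing its derived word $v$. Let $\lambda$ be the Perron eigenvalue of $M_\psi$. Put $Y=[w]$, and define $f:Y\to Y$ by $f(\rho z)=\rho\psi(z)$. By Proposition 4 applied to the first return map $S$, the map $f$ fixes $x^+$ and projects to
$$h(y)=x+(y-x)/\lambda .$$

Since $M_\rho$ is invertible, there is $\tau\in\mathbb R^A$, unique up to a positive factor, such that
$$\tau(\rho\psi(b))=\lambda\,\tau(\rho(b))>0\qquad(b\in A).\tag{4}$$
The individual coordinates $\tau_a$ need not be positive.

**Lemma 5.** *There is a unique real function $z\mapsto z^*$ on $\Sigma$ such that*
$$(Tz)^*=z^*+\tau(z_0)\quad(z\in\Sigma),\qquad f(z)^*=\lambda z^*\quad(z\in\Sigma\cap Y).\tag{5}$$
*For $y\in\mathcal B\cup\mathcal C$ it satisfies $(y^-)^*=(y^+)^*$.*

*Proof.* On each singular orbit, the first relation determines the function up to an additive constant. By (4), the quantity $f(z)^*-\lambda z^*$ is the same at consecutive visits of the orbit to $Y$. As $f$ preserves the orbit, adding a constant $e$ changes this quantity by $(1-\lambda)e$. So exactly one choice of constant makes it vanish.

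The difference $\Delta(y)=(y^+)^*-(y^-)^*$ is constant on each half-orbit $\{T^{-m}\beta_i\}_{m\ge0}$ and $\{T^m\gamma_j\}_{m\ge0}$. Hence it is bounded. In the interior of $I_w$ we have $\Delta(h^ny)=\lambda^n\Delta(y)$, so $\Delta=0$ there. Every half-orbit meets this interior. ∎

We write $y^*$ for the common value. This defines the heights $\beta_i^*$ and $\gamma_j^*$.

To compute them, follow the orbit to a point $z\in Y$. Then $(\lambda-1)z^*$ is the signed $\tau$-length of the orbit segment from $z$ to $f(z)$. Replacing $\psi$ by a power does not change the heights.

### Proof of Theorem 2(a): necessity

Let $\varphi\in\operatorname{Stab}(u)$ be normalized. The word $\varphi(w)$ begins with $w$. So for each return word $r$, the word $\varphi(r)w$ is a factor that begins with $w$. Hence $\varphi(r)$ is a product of return words.

Thus $\varphi\rho=\rho\chi$ for a morphism $\chi\ne\mathrm{id}$ fixing $v$. The morphisms $\chi$ and $\psi$ have a common power. After passing to powers we may assume that $\varphi\rho=\rho\psi$. Then $f=\varphi|_Y$, and $M_\varphi$ has Perron eigenvalue $\lambda$.

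By (4) and invertibility of $M_\rho$, we have $\tau\circ\varphi=\lambda\tau$. So $\tau$ is a multiple of the positive left eigenvector of $M_\varphi$. It is positive on return words, so all $\tau_a>0$.

The function $\varphi(z)^*-\lambda z^*$ on $\Sigma$ is $T$-invariant and vanishes on $\Sigma\cap Y$. Hence it vanishes everywhere.

Since $\varphi$ is normalized, $h(\beta_i)$ lies on the orbit of $\beta_i$. It also lies in $\mathcal B$. So $h(\beta_i)=T^{-m}\beta_i$ with $m\ge0$, and $\lambda\beta_i^*\le\beta_i^*$. Likewise $h(\gamma_j)=T^m\gamma_j$ for some $m\geq0$, and $\lambda\gamma_j^*\ge\gamma_j^*$. This proves (H).

### Proof of Theorem 2(a): sufficiency

Assume (H). We extend $f$ to an inflation of tilings, and show that the inflation of a tile depends only on its letter.

For $z\in X$, let $\mathcal T(z)$ be the tiling of $\mathbb R$ by consecutive intervals with labels $z_n$ and lengths $\tau(z_n)$, where the tile $z_0$ starts at $0$. Two tilings *agree on* a set $E$ if they have the same vertices in $E$ and the same labels at all other points of $E$.

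The sets $T^m[rw]$, where $r$ is a return word and $0\le m<|r|$, form a finite clopen partition of $X$. We call them *floors*. Each floor is an interval in the order of $X$, and each letter cylinder $[a]$ is a union of consecutive floors. Two consecutive floors meet at a pair $y^-,y^+$ with $y\in\mathcal B\cup\mathcal C$.

For $z=T^m\hat z$ with $\hat z\in[rw]$ and $0\le m<|r|$, define
$$\mathcal U(z)=\mathcal T(f\hat z)-\lambda\,\tau(r_0\cdots r_{m-1}).$$
By (4) and $f(x^+)=x^+$,
$$\mathcal U(Tz)=\mathcal U(z)-\lambda\tau(z_0),\qquad\mathcal U(x^+)=\mathcal T(x^+).\tag{6}$$

If $r=\rho(b)$, then $\mathcal T(f\hat z)$ spells $\rho\psi(b)$ on $[0,\lambda\tau(r)]$, for every $\hat z\in[rw]$. Consequently, as $z$ ranges over one floor contained in $[a]$, the tilings $\mathcal U(z)$ all agree on $[0,\lambda\tau_a]$.

For $z\in\Sigma$, the tiling $\mathcal S(z)=\mathcal T(z)+z^*$ depends only on the orbit of $z$. We have
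$$\mathcal U(z)=\mathcal S(z)-\lambda z^*.\tag{7}$$
For $z\in Y$ this holds because $f(z)$ lies on the orbit of $z$ and $f(z)^*=\lambda z^*$. By (6) it then holds along the whole orbit.

Now compare two consecutive floors, meeting at $y^\pm$.

*Case 1: $y=T^m\gamma_j$ with $m\ge0$.* The points $\gamma_j^\pm$ have the same right half and the same height. So the tilings $\mathcal S(y^\pm)$ agree on $[\gamma_j^*,\infty)$. By (H), $\lambda y^*\ge\lambda\gamma_j^*\ge\gamma_j^*$. By (7), the tilings $\mathcal U(y^\pm)$ agree on $[0,\infty)$.

*Case 2: $y=T^{-m}\beta_i$ with $m\ge0$.* In the same way, the tilings $\mathcal S(y^\pm)$ agree on $(-\infty,\beta_i^*]$. By (H), $\lambda y^*\le\lambda\beta_i^*\le\beta_i^*$. So the tilings $\mathcal U(y^\pm)$ agree on $(-\infty,0]$.

If in this case both floors lie in the same cylinder $[a]$, then $m\ge1$. Hence
$$\lambda(y^*+\tau_a)\le\lambda\beta_i^*\le\beta_i^*,$$
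and the tilings $\mathcal U(y^\pm)$ agree on $(-\infty,\lambda\tau_a]$.

Passing from floor to floor gives two conclusions.

- All the tilings $\mathcal U(z)$, $z\in X$, agree on $\{0\}$.
- For each letter $a$, all the tilings $\mathcal U(z)$, $z\in[a]$, agree on $[0,\lambda\tau_a]$.

By (6), the point $0$ is a vertex of $\mathcal U(x^+)$. It is therefore a vertex of every $\mathcal U(z)$. Applying this to $Tz$ shows that $\lambda\tau(z_0)$ is also a vertex of $\mathcal U(z)$. So for $z\in[a]$, the tiles of $\mathcal U(z)$ in $[0,\lambda\tau_a]$ spell a word $\varphi(a)$ that depends only on $a$.

By (6), the tiling $\mathcal U(x^+)$ spells $\varphi(u_0)\varphi(u_1)\cdots$ on $[0,\infty)$, and it also spells $u$. Hence $\varphi(u)=u$. Finally, $\tau(\varphi(a))=\lambda\tau_a$ shows that $\varphi\ne\mathrm{id}$. ∎

## 5. Heights as Galois conjugates

We keep the notation of Section 4. The link between $\operatorname{SAF}(T)$ and reciprocity of $\lambda$ that appears below is known for pseudo-Anosov maps [DS]; see also [PLV].

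**Lemma 6.** *We have $K=\mathbb Q(\lambda)=\sum_a\mathbb Q\,t_a$ and $x\in K$. The number $\lambda$ is an algebraic unit.*

*Proof.* Proposition 4, applied to $S$, gives
$$M_\psi\alpha^S=\lambda\alpha^S,\qquad (t\circ\rho)M_\psi=\lambda^{-1}(t\circ\rho).\tag{8}$$
So $\lambda$ and $1/\lambda$ are algebraic integers, and $\lambda\in K$.

The eigenvalue $\lambda$ is simple. Hence $\alpha=M_\rho\alpha^S$ is proportional to a vector over $\mathbb Q(\lambda)$. Its coordinates have sum $1$, so $K=\mathbb Q(\lambda)$.

The $\mathbb Q$-span of the $t_a$ equals that of the $t(\rho(b))$. By (8), it is a nonzero subspace of $K$ that is stable under multiplication by $1/\lambda$. So it equals $K$.

Finally, take $y\in\mathcal B$ in the interior of $I_w$. Both $y$ and $h(y)$ lie in $\mathcal B\cup\mathcal C\subset K$. Hence $x=(\lambda h(y)-y)/(\lambda-1)\in K$. ∎

*Proof of Theorem 2(b).* Replace $\psi$ by $\psi^2$, so that $\lambda$ is the square of a unit of $K$. For an embedding $\sigma:K\to\mathbb C$, put
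$$\Phi_\sigma=\sum_a\alpha_a\,\sigma(t_a)=\sum_b\alpha^S_b\,\sigma\big(t(\rho(b))\big).$$
These numbers are the components of $\operatorname{SAF}(T)$ in $\mathbb C\otimes_{\mathbb Q}K\cong\prod_\sigma\mathbb C$.

By (8), $\sigma(t\circ\rho)$ is a left eigenvector of $M_\psi$ with eigenvalue $1/\sigma(\lambda)$. If $\sigma(\lambda)\ne1/\lambda$, it is orthogonal to $\alpha^S$, so $\Phi_\sigma=0$.

If $\sigma(\lambda)=1/\lambda$, then $\sigma$ is real. By simplicity of the Perron eigenvalue, $\sigma(t)=C\tau$ for a real $C\ne0$, and so $\Phi_\sigma\ne0$. The function $z\mapsto\sigma(p(z)-x)/C$ satisfies both relations (5). Uniqueness in Lemma 5 gives
$$\sigma(t_a)=C\tau_a,\qquad\sigma(\beta_i-x)=C\beta_i^*,\qquad\sigma(\gamma_j-x)=C\gamma_j^*.\tag{9}$$

Thus $\operatorname{SAF}(T)\ne0$ exactly when some embedding sends $\lambda$ to $1/\lambda$. In that case (9) shows that (H) implies (G), with $s$ the sign of $C$.

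Conversely, suppose that (G) holds for some $\sigma$ and $s$. Then $\Phi_\sigma\ne0$, so (9) holds. Evaluating $\sigma(t)=C\tau$ on a return word gives $sC>0$. So (H) holds. Part (a) now gives the stated equivalence.

It remains to treat $k\le5$. A unit $\lambda>1$ is irrational, so $[K:\mathbb Q]\ge2$. If $K$ is quadratic, then $\lambda$ has norm $1$, so $\lambda'=1/\lambda$ and $\operatorname{SAF}(T)\ne0$. Hence $\operatorname{SAF}(T)=0$ forces $[K:\mathbb Q]\ge3$. It also forces $\lambda$ and $1/\lambda$ to have different minimal polynomials. Both polynomials divide the characteristic polynomial of $M_\psi$, so $k\ge6$. ∎

For Theorem 1 we need a version of the Boshernitzan–Carroll theorem [BC] that keeps track of the starting point. The upper bound on return times in its proof follows an argument of Boshernitzan.

**Lemma 7.** *If $\alpha_1,\dots,\alpha_k,x$ lie in a real quadratic field, then the coding of $x$ is morphic.*

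*Proof.* Let $\mathcal O$ be the ring of integers of the field. Choose an integer $q\geq1$ such that $\Lambda=q^{-1}\mathcal O$ contains $x$ and all $\alpha_a$. Every nonzero $\xi\in\Lambda$ has $|\xi\xi'|\ge q^{-2}$.

Let $w$ be a factor of length $n\ge1$. The endpoints of $I_w$ lie in $\Lambda$ and have conjugates $O(n)$. So $|I_w|\ge\delta/n$ for a constant $\delta>0$.

Let $r$ be a return word to $w$. For $0\le m<|r|$, the points that first enter $I_w$ at time $m$ form a nonempty union of intervals $I_{\tilde w}$ with $|\tilde w|=n+m$. These sets are disjoint, so $\sum_{m<|r|}\delta/(n+m)\le1$. Therefore
$$n+|r|\le Ln,\qquad\text{where } L=e^{1/\delta}.$$
In particular, for every $n$, each factor of length at least $Ln$ contains all factors of length $n$.

We also have $|r|>n/L$. Otherwise $w$ would contain all factors of length $|r|$, and by aperiodicity there are more than $|r|$ of them. But $w$ is a prefix of $rw$, so it has period $|r|$ and contains at most $|r|$ of them. The return towers now give $|I_w|\le L/n$.

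Take for $w$ the prefix of $u$ of length $n$. Every endpoint $e$ of an interval $I_{rw}$ satisfies
$$e-x\in\Lambda,\qquad|e-x|\le L/n,\qquad|(e-x)'|=O(n).$$
Fix a unit $\zeta>1$ of $\mathcal O$, and choose $j$ with $\zeta^j\le n<\zeta^{j+1}$. The numbers $\zeta^j(e-x)$ lie in $\Lambda$, and they and their conjugates are bounded independently of $n$. So they belong to a fixed finite set.

Hence the first return maps to the intervals $I_w$ fall into finitely many classes under homotheties centred at $x$. So $u$ has finitely many derived words, and Durand's theorem applies. ∎

*Proof of Theorem 1.* Suppose that $u$ is invariant. By Lemma 6 and the hypothesis, $K$ is a quadratic field containing $x$. The proof of Theorem 2(b) gives (G), with $\sigma$ the conjugation.

Conversely, assume the stated conditions. By Lemma 7, $u$ is morphic. We have $\sum_a\alpha_at_a'\ne0$, so $\operatorname{SAF}(T)\ne0$. By Theorem 2(b), $u$ is invariant. ∎

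## 6. Examples and sharpness

Put $R=\mathbb Z[\sqrt2]$ and $\omega=\sqrt2-1$, so that $\omega^2=1-2\omega$.

*End of the proof of Theorem 3.* Fix $m\ge0$. The pairs $(y,y')$ with $y\in\mathbb Q(\sqrt2)\setminus R$ are dense in $\mathbb R^2$. So we can choose $c,d\in\mathbb Q(\sqrt2)\setminus R$ with
$$c<0<d,\qquad d-c<1,\qquad c',d'\in(0,1),\qquad\omega^{2m+1}<|c|/d<\omega^{2m-1}.$$

For $y\in I=[c,d)$, put $Ty=y+\xi$, where $\xi\in R$ has the least positive conjugate subject to $y+\xi\in I$. The pairs $(\xi,\xi')$ form a lattice and $R$ is dense in $\mathbb R$. Hence $T$ is a right-continuous bijection with finitely many translation values. Its orbits are the sets $(y+R)\cap I$.

Choose $N$ with $c,d\in N^{-1}R$, and put $Z=N^{-1}R\setminus R$. Call $y\in Z\cap I$ a *cut point* if $y'<0<(Ty)'$. Each of the finitely many orbits in $Z$ contains exactly one cut point, and $c$ is not a cut point.

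The translation value $\xi$ is locally constant at $y$ unless $Ty=c$, or $y+\eta=d$ for some $\eta\in R$ with $0<\eta'<\xi'$. A nonzero element of $R$ of modulus less than $1$ has a conjugate of modulus greater than $1$. So in both exceptional cases $y$ is a cut point.

Cutting $I$ at all cut points therefore makes $T$ a regular interval exchange. Let $u$ be the coding of $0$.

Let $\varphi\in\operatorname{Stab}(u)$ have ratio $\kappa$. By Proposition 4, $\kappa[c,d]\subseteq[c,d]$ and $t\circ\varphi=\kappa t$. Both $\kappa$ and $1/|\kappa|$ are eigenvalues of $M_\varphi$, so $\kappa$ is a unit of $R$. All $t_a'$ are positive, so $\kappa'>0$. Hence $\kappa=(-\omega)^n$ with $n\ge0$. By the choice of $|c|/d$, the inclusion $(-\omega)^n[c,d]\subseteq[c,d]$ holds exactly when $n\in\langle2,2m+1\rangle$.

Conversely, let $\kappa=(-\omega)^n$ with $n\in\langle2,2m+1\rangle$, and let $y$ be interior to some $I_a$. Then $\kappa y$ and $\kappa Ty$ lie in $(c,d)$. Their difference $\kappa t_a\in R$ has positive conjugate, so $\kappa Ty=T^j(\kappa y)$ for some $j\ge1$.

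No point $z=T^i(\kappa y)$ with $0\le i<j$ is a cut point. Otherwise we would have $y\in Z$ and
$$\kappa'y'\le z'<0<(Tz)'\le\kappa'(Ty)',$$
so $y$ would be a cut point. The itinerary from $\kappa y$ to $\kappa Ty$ is therefore locally constant in $y$. It is thus a single word $\varphi(a)$ on the interior of $I_a$.

The orbit of $0$ lies in $R$, so it stays in these interiors. Hence $\varphi(u)=u$, with ratio $\kappa$. This proves $\operatorname{Stab}(u)\cong\langle2,2m+1\rangle$. ∎

**Example 8 (three intervals, non-cyclic stabilizer).** Exchange the intervals
$$I_{\mathtt a}=[-\omega,-\omega^2),\qquad I_{\mathtt b}=[-\omega^2,\omega),\qquad I_{\mathtt c}=[\omega,1+2\omega)$$
with permutation (321). The translations $(2,\,2-2\omega,\,-2\omega)$ lie in $2R$ and have positive conjugates. The two discontinuities are incongruent modulo $2R$. So the exchange is regular.

Let $u$ be the coding of $0$, and let
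$$\varphi:\quad\mathtt a\mapsto\mathtt{bc},\qquad\mathtt b\mapsto\mathtt{bcbccbc},\qquad\mathtt c\mapsto\mathtt{bccacc}.$$
Following the intervals gives
$$I_{\varphi(\mathtt a)}=I_{\mathtt b}\supset\omega^2I_{\mathtt a},\qquad I_{\varphi(\mathtt b)}=\omega^2I_{\mathtt b},\qquad I_{\varphi(\mathtt c)}=\omega^2I_{\mathtt c},\qquad t\circ\varphi=\omega^2t.$$
So $\varphi$ sends the coding of $y$ to the coding of $\omega^2y$. In particular $\varphi(u)=u$.

In the free group, $\varphi=\theta^2$, where
$$\theta:\quad\mathtt a\mapsto\mathtt{ba}^{-1},\qquad\mathtt b\mapsto\mathtt{bcba}^{-1},\qquad\mathtt c\mapsto\mathtt{acc}.$$
Although $\theta$ involves inverses, its cube does not:
$$\theta^3:\quad\mathtt a\mapsto\mathtt{bcbcc},\qquad\mathtt b\mapsto\mathtt{bcbccbcbccaccbcbcc},\qquad\mathtt c\mapsto\mathtt{bcbccaccbccacc}.$$
The word $\theta^3(u)$ is fixed by $\varphi$ and begins with $\mathtt b$, so it equals $u$. If $\theta^2=\chi^i$ and $\theta^3=\chi^j$ for a morphism $\chi$ of the free monoid, then $2j=3i$. So $\theta=\chi^{j-i}$ would involve no inverses, a contradiction. Hence $\operatorname{Stab}(u)$ is not cyclic.

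Finally, we show that the hypothesis "morphic" cannot be removed from Theorem 2(b).

**Proposition 9.** *There are a regular exchange of four intervals that has an invariant coding, and a point $x\in K$ satisfying (G) whose coding is not morphic.*

*Proof.* The closed Rauzy path at $\pi=(4321)$ with successive winning letters $4,4,3,4,1,1,2,1$ gives the morphism
$$\varphi:\quad1\mapsto1424,\qquad2\mapsto142424,\qquad3\mapsto14334,\qquad4\mapsto1434.$$
Let $\alpha$ be the Perron eigenvector of $M_\varphi$ with sum $1$. The resulting exchange is self-induced on $[0,1/\lambda)$ with these return itineraries. So $\varphi$ fixes the coding $u$ of $0$.

The characteristic polynomial of $M_\varphi$ is $z^4-7z^3+13z^2-7z+1$, which is irreducible. The lengths are therefore rationally independent, and the exchange is regular [K]. The roots are $\lambda^{\pm1}$ and $\mu^{\pm1}$, with $\lambda\approx4.39$ and $\mu\approx1.84$. Let $\sigma_2:K\to\mathbb R$ send $\lambda$ to $\mu$.

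Every prefix of $u$ has the form $\varphi^n(w_n)\cdots\varphi(w_1)w_0$ with all $|w_j|\le5$. Also $\sigma_2(t\circ\varphi^j)=\mu^{-j}\sigma_2(t)$. So $\sigma_2(t)$ is bounded on prefixes of $u$, and hence on all factors. It follows that $|\sigma_2|\le H$ on $\mathcal B$ for some constant $H$.

Suppose that the coding of $x$ is fixed by a morphism with ratio $\kappa\ne1$. Then $\kappa\in K$, and $x+\kappa^n(\beta_1-x)\in\mathcal B$ for all $n$ by Proposition 4. The real number $\sigma_2(\kappa)$ is not $\pm1$. So the $\sigma_2$-image of this sequence, being bounded, converges to $\sigma_2(x)$. Thus $|\sigma_2(x)|\le H$.

Condition (G) holds at $x=0$ for some $\sigma$ and $s$. We have $\sigma(\lambda)=1/\lambda$, so $\sigma$, $\sigma_2$ and the identity are distinct embeddings. Since $\beta_i\neq\gamma_j$ for all $i,j$, the values of $\sigma(x)$ allowed by (G) form a nondegenerate interval.

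The field $K$ is dense in $\mathbb R^4$ under its four embeddings. So some $x\in K\cap[0,1)$ satisfies (G) and has $|\sigma_2(x)|>H$. Its coding is not invariant. By Theorem 2(b), it is not morphic. ∎
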